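\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\r{\mathbb{R}}
\def\s{\mathbb{S}}
\def\<{\langle}
\def\>{\rangle}
\def\norm#1#2{\|#2\|_{#1}}
\def\Vol{\mathrm{Vol}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\bxi{\boldsymbol{\xi}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\trace}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Conformal metrics of constant scalar curvature\\ with optimal volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a fixed conformal class, the volume of a metric $v^{4/(n-2)}g$ with a given positive constant scalar curvature is at most a constant times $\max v$. For $n\geq 47$, we construct a smooth metric on $\s^n$ for which this rate is attained by a sequence with $\max v\to\infty$. The sequence is unbounded in $L^p$ for every $p>\frac{n+2}{n-2}$, which solves a problem of Gong and Li in these dimensions. For $25\leq n\leq 46$, we obtain volumes growing like a power of $\max v$, and unboundedness in $L^p$ for some $p<\frac{2n}{n-2}$.
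\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 3$, and put
$$
q:=\frac{n+2}{n-2},\qquad c(n):=\frac{n-2}{4(n-1)},\qquad L_g:=\Delta_g-c(n)R_g .
$$
The metric $v^{\frac{4}{n-2}}g$ has scalar curvature $-c(n)^{-1}v^{-q}L_gv$. By the solution of the Yamabe problem \cite{Yam,Tru,Aub,Sch84}, this can be made constant. The resulting metric is unique up to scaling unless the first eigenvalue $\lambda_1(-L_g)$ is positive, which we assume from now on. We study the set $\mathcal{M}_g$ of smooth positive solutions of
\begin{equation}\label{yamabe}
-L_gv=v^{q}\quad\text{on }M,
\end{equation}
and write $\Vol(v):=\int_Mv^{q+1}dV_g$ for the volume of $v^{\frac{4}{n-2}}g$.

Suppose that $(M,g)$ is not conformal to the round sphere. Schoen \cite{Sch91} showed that $\mathcal{M}_g$ is compact if $g$ is locally conformally flat. For general metrics, compactness was established in low dimensions by Li and Zhu \cite{LZhu}, Druet \cite{Dru}, Li and Zhang \cite{LZ2,LZ3} and Marques \cite{Mar05}, and up to dimension $24$ by Khuri, Marques and Schoen \cite{KMS}. These results rely on the positive mass theorem.

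Compactness fails in higher dimensions. After examples of finite regularity by Berti and Malchiodi \cite{BerM}, smooth counterexamples were found by Brendle \cite{Bre} for $n\geq 52$ and by Brendle and Marques \cite{BM} for $25\leq n\leq 51$. Marques \cite{Mar09} made the Weyl tensor vanish only to finite order at the blow-up point, and Gong, Li and Matos \cite{GLM} recently determined the lowest possible order. For the related question of isolated singularities, Han, Jiang, Wang, Xiong and Zhang \cite{HI,HII} showed that the critical dimension is $30$.

The volumes of the blowing-up sequences in \cite{Bre,BM,GLM} are bounded. Gong and Li \cite{GL} constructed, for every $n\geq 25$, a smooth metric on $\s^n$ and solutions $v_j$ with $\Vol(v_j)\to\infty$. Their $j$-th solution consists of $j$ bubbles of width $e^{-j}$. Hence $\Vol(v_j)$ is comparable to $\log\max v_j$, and $v_j\to0$ in $L^p$ for every $p<\frac{2n}{n-2}$.

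In the opposite direction there is an elementary bound. If $e_1>0$ is a first eigenfunction of $-L_g$, then $\int v^qe_1=\lambda_1(-L_g)\int ve_1\leq C(\int v^qe_1)^{1/q}$. Therefore
\begin{equation}\label{apriori}
\int_Mv^{\frac{n+2}{n-2}}dV_g\leq C(g),\qquad \Vol(v)\leq C(g)\max_Mv,\qquad\text{for all }v\in\mathcal{M}_g .
\end{equation}
For $n\geq25$, let $p^*(n)$ be the infimum of those $p$ for which $\mathcal{M}_g$ is unbounded in $L^p$ for some closed $n$-manifold $(M,g)$. Gong and Li deduced that $\frac{n+2}{n-2}\leq p^*(n)\leq\frac{2n}{n-2}$, and asked for the value of $p^*(n)$ \cite[Problem 1]{GL}. To our knowledge, neither bound has been improved in any dimension.

Define
$$
\gamma_n:=\frac{2(n-22)^2}{(n-2)^2}\ \ \text{for }25\leq n\leq 31,\qquad
\gamma_n:=\frac{2(n-16)(n-18)}{(n-2)^2}\ \ \text{for }32\leq n\leq 46 .
$$
We prove the following theorem.

\begin{thm}\label{main}
Let $n\geq 47$ and $0<\gamma\leq 1$, or let $25\leq n\leq 46$ and $0<\gamma<\gamma_n$. There are a smooth metric $\tilde g$ on $\s^n$, a constant $C$, and solutions $\tilde v_j\in\mathcal{M}_{\tilde g}$ such that $M_j:=\max\tilde v_j\to\infty$ and
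\begin{equation}\label{growth}
C^{-1}M_j^{\gamma}\leq\Vol(\tilde v_j)\leq CM_j^{\gamma},\qquad \min\tilde v_j\geq C^{-1}M_j^{\gamma-1}.
\end{equation}
The metric $\tilde g$ can be taken arbitrarily close to the round metric in $C^\infty$.
\end{thm}

\begin{coro}\label{exponent}
We have
$$
p^*(n)=\frac{n+2}{n-2}\ \ \text{for }n\geq 47,\qquad p^*(n)\leq\frac{2n}{n-2}-\gamma_n\ \ \text{for }25\leq n\leq 46 .
$$
For $n\geq 47$ and $\gamma=1$, the sequence of Theorem \ref{main} satisfies
$$
\int_{\s^n}\tilde v_j^{\frac{n+2}{n-2}}H(\tilde v_j)\,dV_{\tilde g}\to\infty
$$
for every continuous function $H\geq0$ with $H(s)\to\infty$ as $s\to\infty$.
\end{coro}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.1]{GL} and replaces logarithmic growth by power growth in every dimension $n\geq 25$. For $n\geq47$, it shows that both inequalities in \eqref{apriori} are optimal. With $\gamma=1$, the solutions also stay bounded away from zero while their volumes diverge.
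\end{rem}

As in \cite{GL}, the solutions are close to sums of many bubbles. The difference is that the number of bubbles is now a negative power of their width $\delta$. We use a perturbation of the metric which is locally a polynomial of degree $2d$, is built from the variables of a factor $\r^m$, and is invariant under translations of the complementary factor $\r^k$. It can therefore hold bubbles anywhere along $\r^k$. If the perturbation is small in $C^\infty$, it changes the energy of a bubble by $o(\delta^{4d})$. Two bubbles at distance $\delta R$ have an interaction of order $R^{2-n}$, and this should not be larger. So there is room for almost $\delta^{-k(1-\frac{4d}{n-2})}$ bubbles. For $n\geq47$ this exceeds $\delta^{-\frac{n-2}{2}}$, the largest number compatible with \eqref{apriori}.

The polynomial perturbations are of the type introduced in \cite{Bre,BM}, and the sign condition we impose on them corresponds to the indefiniteness of the Pohozaev form of \cite{KMS}. Tensors whose top-degree part is invariant along a line appear in \cite{GLM}, where the resulting degeneracy is removed by lower-order terms. We keep the degeneracy, in many directions. We also choose the perturbation so that it turns round spheres into Berger spheres. For symmetric functions, \eqref{yamabe} then becomes exactly $-\Delta u-Vu=u^q$ with the flat Laplacian.

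Weighted sup-norms for many bubbles go back to \cite{dPFM,WY,LWX} and are central in \cite{GL}. Our weight is the sum of the bubbles itself, and we control it with the 3G inequality of potential theory, see \cite{CFZ}. The bubbles are located by maximizing the reduced energy. Since there are so many of them, we do not expand this energy as a whole, but only estimate the effect of adding one bubble. This idea is taken from the work of Ao, Wei and Zeng \cite{AWZ} on spikes for a subcritical Neumann problem; see also \cite{LNW}.

\medskip
\noindent\textbf{An open problem.}
We do not determine $p^*(n)$ for $25\leq n\leq46$, and we do not claim that $\gamma_n$ or the dimension $47$ is optimal. It would be interesting to know whether $p^*(25)>\frac{27}{23}$.

\medskip
\noindent\textbf{Organization of the paper.}
Section 2 introduces the metrics and the approximate solutions, and states the existence result on $\r^n$. Section 3 contains the estimates for the weights, and Section 4 the linear theory. In Section 5 we carry out the reduction, compute the energy of an additional bubble, and prove Theorem \ref{main} and Corollary \ref{exponent}. Two explicit computations are left to the appendices.

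\medskip
\noindent\textbf{Notations.}

1. Points of $\r^n=\r^m\times\r^k$ are written $z=(x,y)$, and $y\in\r^k$ is identified with $(0,y)$. A function is \emph{invariant} if it depends only on $|x|$ and $y$.

2. $B(z,r)$ is an open ball in $\r^n$, and $\<z\>:=(1+|z|^2)^{1/2}$. Integrals without a domain are over $\r^n$.

3. $\mathcal{D}^{1,2}$ is the completion of $C_c^\infty(\r^n)$ with respect to $\norm{L^2}{\nabla u}$.

4. $A\asymp B$ means $C^{-1}B\leq A\leq CB$. The dependence of the constants is specified at the end of Section 2.2.

\section{Preliminaries and Outline}

\subsection{Background Metric}

Let $m\geq4$ be even and $k:=n-m\geq2$. Let $J$ be the standard complex structure of $\r^m$. For an invariant function $f\in C_c^\infty(\r^n)$, set
$$
h_f:=f(z)\big((m-1)\,Jx\otimes Jx+x\otimes x-|x|^2I_m\big),\qquad g_f:=\exp(h_f),
$$
where the $m\times m$ matrix is extended by zero to an $n\times n$ matrix. The following lemma is proved in Appendix A.

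\begin{lem}\label{berger}
We have $\det g_f=1$, and $-L_{g_f}u=-\Delta u-K_fu$ for every smooth invariant function $u$. Here, with $t:=|x|^2f$,
\begin{equation}\label{Kf}
K_f=c_*\Big(|\nabla t|^2+2m\frac{t^2}{|x|^2}\,\omega(t)\Big),\qquad c_*:=\frac{c(n)(m-1)(m-2)}{4},
\end{equation}
and $\omega$ is a smooth positive function on $\r$ with $\omega(0)=1$.
\end{lem}

For $\xi=(y,\lambda)\in\r^k\times(0,\infty)$, the bubble
$$
U_\xi(z):=\Big(\frac{\sqrt{n(n-2)}\,\lambda}{\lambda^2+|z-y|^2}\Big)^{\frac{n-2}{2}}
$$
is invariant and solves $-\Delta U_\xi=U_\xi^q$. Given a polynomial $\varphi(r)=\sum_{i=1}^da_ir^{2i}$ with $a_d\neq0$ and $4d<n-2$, define
\begin{equation}\label{Psi}
\Psi(\lambda):=\int\Big(\varphi'(|x|)^2+2m\frac{\varphi(|x|)^2}{|x|^2}\Big)U_{(0,\lambda)}^2\,dz>0 .
\end{equation}
We call $(n,m,d)$ \emph{admissible} if there is such a $\varphi$ with $\Psi'(\lambda_0)<0$ for some $\lambda_0>0$. The next lemma is proved in Appendix B.

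\begin{lem}\label{admissible}
The triples $(n,22,5)$ with $n\geq25$, $(n,16,4)$ with $n\geq32$, and $(n,12,4)$ with $n\geq47$ are admissible.
\end{lem}

Fix an admissible triple and a corresponding $\varphi$. By \eqref{Psiformula}, $\Psi(\lambda)\to\infty$ as $\lambda\to\infty$. So we can fix a compact interval $\Lambda\subseteq(0,\infty)$ and $\lambda_*\in\Lambda$ with
\begin{equation}\label{well}
0<\Psi(\lambda_*)=\min_\Lambda\Psi<\min_{\partial\Lambda}\Psi .
\end{equation}
Let $\gamma$ satisfy
\begin{equation}\label{gamma}
0<\gamma\leq1,\qquad \gamma<\frac{2k(n-2-4d)}{(n-2)^2}.
\end{equation}

The bubbles will lie in a thin spherical shell in $\r^k$. For $r_0\in[1,2]$ and $0<\tau\leq\frac1{10}$, put
$$
\Sigma_s:=\{y\in\r^k\mid \big||y|-r_0\big|\leq s\},\qquad
\mathcal{T}:=\{(x,y)\mid |x|<\tau,\ \big||y|-r_0\big|<3\tau\}.
$$
Fix $\chi_0\in C_c^\infty((-1,1)\times(-3,3))$ such that $\chi(z):=\chi_0(|x|^2/\tau^2,(|y|-r_0)/\tau)$ satisfies
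\begin{equation}\label{chi}
\chi=1\text{ on }\Sigma_\tau,\qquad \chi\geq1\text{ on }\Sigma_{2\tau},\qquad \chi=2\text{ on }\partial\Sigma_{2\tau}.
\end{equation}
For $\kappa,\delta\in(0,1)$, define $N_0$, $R$, $\varepsilon$ and $N$ by
\begin{equation}\label{parameters}
N_0:=\kappa^{\frac{n-2}{4}}\delta^{-\gamma\frac{n-2}{2}},\qquad \tau(\delta R)^{-k}=N_0,\qquad
\varepsilon:=R^{-\frac{n-2}{2}},\qquad N:=\lfloor\kappa^kN_0\rfloor .
\end{equation}
For fixed $\kappa$ and $\tau$, the quantity $\varepsilon\delta^{-2d}$ is a constant times $\delta$ to the power $\frac{n-2-4d}{2}-\frac{\gamma(n-2)^2}{4k}$, which is positive by \eqref{gamma}. Hence, as $\delta\to0$,
\begin{equation}\label{limits}
\varepsilon\delta^{-2d}\to0,\qquad R\to\infty,\qquad \delta R\to0,\qquad N\to\infty .
\end{equation}
The basic perturbation is
$$
f_\delta(z):=\varepsilon\,\chi(z)\,|x|^{-2}\varphi(|x|/\delta).
$$
It belongs to $C_c^\infty(\mathcal{T})$. By \eqref{limits}, $f_\delta\to0$ in $C^\infty$ as $\delta\to0$.

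\subsection{Approximate Solutions}

Let $\G$ be the Newtonian potential, normalized by $-\Delta\G(F)=F$. The Kato norm
$$
\norm{\K}{F}:=\sup_{\r^n}\G(|F|)
$$
is unchanged when $F$ is replaced by $\delta^2F(\delta\,\cdot)$. The final metric will be a sum of infinitely many perturbations. To account for the other ones, let $K'$ be any invariant function with
\begin{equation}\label{Kprime}
0\leq K'\in C_c^\infty(\r^n),\qquad K'=0\text{ on }\mathcal{T},\qquad \norm{\K}{K'}\leq\kappa .
\end{equation}
After a dilation by $\delta^{-1}$, the equation to be solved is
\begin{equation}\label{eq}
-\Delta u-Vu=u^q\ \text{ in }\r^n,\qquad V(z):=\delta^2(K_{f_\delta}+K')(\delta z).
\end{equation}
For $l\geq1$, consider the compact set
$$
\mathcal{C}_l:=\big\{\bxi=(\xi_1,\dots,\xi_l)\mid \xi_i=(y_i,\lambda_i)\in\delta^{-1}\Sigma_{2\tau}\times\Lambda,\ |y_i-y_j|\geq R\text{ for }i\neq j\big\}.
$$
For $\bxi\in\mathcal{C}_l$, write
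$$
U_i:=U_{\xi_i},\qquad W:=\sum_{i=1}^lU_i,\qquad \rho(z):=\min_i\<z-y_i\>.
$$
Note that $U_i\asymp\<z-y_i\>^{2-n}$ and $\rho\geq\<x\>$.

\begin{thm}\label{local}
Let $(n,m,d)$ be admissible and let $\gamma$ satisfy \eqref{gamma}. There are constants $\kappa\in(0,1)$ and $C$, independent of $r_0$ and $\tau$, with the following property. For all $r_0$ and $\tau$ there is $\delta_0>0$ such that, for every $\delta<\delta_0$ and every $K'$ as in \eqref{Kprime}, equation \eqref{eq} has a smooth invariant solution $u$ with
$$
\tfrac12W\leq u\leq2W\ \text{ for some }\bxi\in\mathcal{C}_N,\qquad C^{-1}N\leq\int u^{q+1}\leq CN .
$$
\end{thm}

\noindent\textbf{Convention.} Until this theorem is proved, $C$ and the constants implicit in $O(\cdot)$ and $\asymp$ depend only on $n,m,\varphi,\Lambda,\chi_0$ and the function $\beta$ fixed below. All statements are made for $\kappa$ small in terms of the same data, and for $\delta$ small in terms of these data and $\gamma,\kappa,r_0,\tau$. Nothing depends on $l$, $\bxi$ or $K'$. In particular we assume $\delta R\leq\tau$ and $\varepsilon\leq\delta^2$, and we may bound $\varepsilon$ by any fixed power of $\kappa$.

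\subsection{Function Spaces and Operators}

Let $X$ be the space of continuous invariant functions $\phi$ for which $\<z\>^{n-2}\phi$ is bounded. Given $\bxi\in\mathcal{C}_l$, a \emph{weight} is one of the functions
$$
W,\qquad w_i(z):=(R^2+|z-y_i|^2)^{-\frac{n-2}{2}},\quad i=1,\dots,l .
$$
Each weight $w$ defines a complete norm $\norm{w}{\phi}:=\sup|\phi|/w$ on $X$. These norms are equivalent, though not uniformly in $\delta$. We have $w_i\asymp\min\{U_i,\varepsilon^2\}$.

Fix a nonzero radial function $0\leq\beta\in C_c^\infty(B(0,1))$. For $\mu=0,\dots,k$, let $Z_{i\mu}$ be the derivative of $U_i$ with respect to the coordinate $\xi_{i\mu}$ of $\xi_i$, and set $\zeta_{i\mu}:=\beta(z-y_i)Z_{i\mu}$. The functions $Z_{i0},\dots,Z_{ik}$ are real analytic and linearly independent, so
\begin{equation}\label{gram}
\Big(\int\zeta_{i\mu}Z_{i\nu}\Big)_{\mu,\nu}\geq C^{-1}I_{k+1}.
\end{equation}
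For an array $c=(c_{i\mu})$, write $c\cdot\zeta:=\sum c_{i\mu}\zeta_{i\mu}$ and $|c|_w:=\max|c_{i\mu}|/w(y_i)$. The energy of \eqref{eq} is
$$
I(u):=\frac12\int\big(|\nabla u|^2-Vu^2\big)-\frac1{q+1}\int|u|^{q+1},\qquad u\in\mathcal{D}^{1,2}.
$$

\subsection{Outline}

For every $\bxi\in\mathcal{C}_l$, we first find $u=u_{\bxi}$ close to $W$ and an array $c$ such that
\begin{equation}\label{projected}
u=\G(Vu+u^q+c\cdot\zeta),\qquad \int(u-U_i)\zeta_{i\mu}=0\ \text{ for all }i,\mu .
\end{equation}
At an interior critical point of $E(\bxi):=I(u_{\bxi})$, the array $c$ vanishes. We then show that adding a bubble $\xi=(y,\lambda)$ changes $E$ by a constant, minus $\frac{c_*}{2}\varepsilon^2\chi(\delta y)^2\Psi(\lambda)$, minus a positive interaction, up to an error $O(\kappa\varepsilon^2)$. This error does not depend on the number of bubbles already present. By \eqref{well} and \eqref{chi}, a configuration on the boundary of $\mathcal{C}_N$ can be improved by moving one bubble to an empty part of the shell. So the maximum of $E$ is attained in the interior.

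\section{Properties of the Weighted Norms}

\begin{prop}\label{weights}
Let $\bxi\in\mathcal{C}_l$ and let $w$ be a weight. For every measurable $F$, every $A\geq1$ and all $i,j$,
\begin{gather}
\G(|F|w)\leq C\norm{\K}{F}\,w,\label{w1}\\
\norm{\K}{W^{q-1}\one_{\{\rho\geq A\}}}\leq C(A^{-2}+\kappa),\qquad \norm{\K}{W^{q-1}}\leq C,\label{w2}\\
|\nabla\log w|\leq C,\qquad w\leq Cw(y_j)\ \text{ on }B(y_j,R/2),\label{w3}\\
\sum_{j'\neq j}|y_j-y_{j'}|^{2-n}w(y_{j'})\leq C\varepsilon^2w(y_j),\label{w4}\\
\int W^{q-1}w_i\leq C\kappa .\label{w5}
\end{gather}
\end{prop}

\noindent\textbf{Remark.} The condition $\gamma\leq1$ is needed for \eqref{w2} and \eqref{w5}. The constants do not depend on the thickness $\tau$ of the shell. This is what allows us to reach the endpoint $\gamma=1$.

\medskip
The proof rests on three lemmas. Let $\#(z,r)$ be the number of indices $i$ with $|y_i-z|\leq r$.

\begin{lem}\label{separation}
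For $z\in\r^n$ and $T\geq\frac12$,
\begin{equation}\label{sum}
\sum_{i:\,|y_i-z|\geq TR}|y_i-z|^{2-n}\leq C\varepsilon^2T^{2-m}.
\end{equation}
Consequently, $W\leq C$ on $\r^n$, $W-U_i\leq C\varepsilon^2$ on $B(y_i,R/2)$, and $\sum_jw_i(y_j)\leq C\varepsilon^2$.
\end{lem}

\begin{proof}
The $k$-dimensional balls of radius $R/2$ around the $y_i$ are disjoint, so $\#(z,r)\leq C(1+r/R)^k$. The sum is therefore at most $C\sum_{s\geq0}(2^sTR)^{2-n}(2^sT)^k$, and $k+2-n=2-m<0$. The remaining claims follow by taking $T=\frac12$, since at most one center is at distance less than $R/2$ from a given point.
\end{proof}

\begin{lem}\label{3G}
Let $w(z)=(s^2+|z-z_0|^2)^{-\frac{n-2}{2}}$, where $s>0$ and $z_0\in\r^n$. Then
\begin{equation}\label{3Gineq}
|z-z'|^{2-n}w(z')\leq C\,w(z)\big(|z-z'|^{2-n}+w(z')\big).
\end{equation}
Moreover, \eqref{w1} holds for $w$ and for every positive linear combination of such functions.
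\end{lem}

\begin{proof}
The function $w^{-\frac1{n-2}}$ is $1$-Lipschitz, so $w(z)^{-1}\leq C(w(z')^{-1}+|z-z'|^{n-2})$. This is \eqref{3Gineq}. Multiply by $|F(z')|$, use $w(z')\leq|z'-z_0|^{2-n}$ on the right, and integrate in $z'$.
\end{proof}

\begin{lem}\label{pointwise}
Let $\theta(s):=\min\{s^{1/2},s^{-\frac{n-2}{2}}\}$ and $\Theta(r):=r^{-2}\theta(\delta r)^{\frac4{n-2}}$. Then
$$
W^{q-1}\leq C\rho^{-4}+C\kappa\,\Theta(\rho).
$$
\end{lem}

\begin{proof}
The disjoint $k$-dimensional balls of Lemma \ref{separation} lie in $\delta^{-1}\Sigma_{3\tau}$. This shell meets a ball of radius $2r$ in a set of $k$-volume at most $C\tau\delta^{-1}\min\{r,\delta^{-1}\}^{k-1}$. By \eqref{parameters},
$$
\#(z,r)\leq CN_0\min\{\delta r,1\}^{k-1}\qquad\text{for }r\geq R .
$$
We claim that
\begin{equation}\label{count}
N_0\min\{\delta r,1\}^{k-1}\leq\kappa^{\frac{n-2}{4}}r^{\frac{n-2}{2}}\theta(\delta r)\qquad\text{for }r\geq R .
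\end{equation}
For $r\geq\delta^{-1}$ this holds because $\gamma\leq1$. At $r=R$, the left side equals $\tau/(\delta R)\leq\delta^{-1}$. The right side equals $\kappa^{\frac{n-2}{4}}\varepsilon^{-1}(\delta R)^{1/2}\geq\kappa^{\frac{n-2}{4}}\delta^{-3/2}$, which is larger for small $\delta$. On $[R,\delta^{-1}]$ both sides are constant multiples of powers of $r$, so \eqref{count} follows.

Since $\#(z,r)\leq C$ for $r\leq R$, we obtain $\#(z,r)\leq C+C\kappa^{\frac{n-2}{4}}r^{\frac{n-2}{2}}\theta(\delta r)$ for all $r>0$. Using $\theta(2s)\leq\sqrt2\,\theta(s)$, we conclude that
$$
W(z)\leq C\sum_{s\geq0}(2^s\rho)^{2-n}\#(z,2^{s+1}\rho)\leq C\rho^{2-n}+C\kappa^{\frac{n-2}{4}}\rho^{-\frac{n-2}{2}}\theta(\delta\rho).
$$
Now raise this to the power $q-1=\frac4{n-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}]
Estimate \eqref{w1} is contained in Lemma \ref{3G}.

If $F=F(|x|)\geq0$, we integrate out $y$ and apply Newton's theorem in $\r^m$ to get
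$$
\G(F)(z)=\frac1{m-2}\int_0^\infty\max\{r,|x|\}^{2-m}F(r)r^{m-1}dr\leq\int_0^\infty rF(r)\,dr .
$$
The function $\Theta$ is decreasing and $\rho\geq|x|$. So, by Lemma \ref{pointwise},
$$
W^{q-1}\one_{\{\rho\geq A\}}\leq C\max\{A,|x|\}^{-4}+C\kappa\,\Theta(|x|).
$$
We have $\int_0^\infty r\max\{A,r\}^{-4}dr=A^{-2}$ and $\int_0^\infty r\Theta(r)dr=\int_0^\infty\theta(s)^{\frac4{n-2}}\frac{ds}s\leq C$. This proves the first estimate in \eqref{w2}. The second is the case $A=1$.

The gradient bound in \eqref{w3} holds for each $U_i$ and $w_i$, hence also for $W$. For $w=W$, the rest of \eqref{w3} and \eqref{w4} follow from Lemma \ref{separation}, because $W(y_j)\asymp1$. For $w=w_i$, \eqref{w3} holds because $w_i^{-\frac1{n-2}}$ is $1$-Lipschitz and at least $R$, and \eqref{w4} follows from \eqref{3Gineq} and Lemma \ref{separation}.

For \eqref{w5}, take $A=\kappa^{-1/2}$. Since $w_i\leq|z-y_i|^{2-n}$, the integral over $\{\rho\geq A\}$ is at most $C\kappa$ by \eqref{w2}. The integral over $\{\rho<A\}$ is at most $CA^n\sum_jw_i(y_j)\leq CA^n\varepsilon^2\leq C\kappa$.
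\end{proof}

\section{The Linearized Operator}

\subsection{Bounds for the Potential and the Error}

\begin{lem}\label{potential}
We have $\norm{\K}{V}\leq2\kappa$. For $\bxi\in\mathcal{C}_l$ and every $i$,
\begin{gather}
\int VU_i\leq C\kappa,\qquad \G(VU_i)\leq Cw_i,\label{V1}\\
\int VU_i^2=c_*\varepsilon^2\chi(\delta y_i)^2\Psi(\lambda_i)+O(\kappa\varepsilon^2).\label{V2}
\end{gather}
\end{lem}

\begin{proof}
Write $V=V_\delta+V'$, where $V_\delta$ comes from $K_{f_\delta}$ and $V'$ from $K'$. Since $f_\delta\to0$ in $C^1$ with support in a fixed ball, $\norm{\K}{V_\delta}=\norm{\K}{K_{f_\delta}}\to0$. Thus $\norm{\K}{V}\leq2\kappa$. It follows that $\int VU_i\leq C\G(V)(y_i)\leq C\kappa$ and, by Lemma \ref{3G}, that $\G(VU_i)\leq CU_i$.

The function $V'$ vanishes on $B(y_i,\tau/\delta)$, and $\tau/\delta\geq R$. So $V'U_i\leq C\varepsilon^2V'$. Hence $\G(V'U_i)\leq C\kappa\varepsilon^2$ and $\int V'U_i^2\leq C\kappa\varepsilon^2$.

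The function $V_\delta$ is given by the right side of \eqref{Kf} with $t(z)=\varepsilon\chi(\delta z)\varphi(|x|)$. By \eqref{limits}, $t\to0$ uniformly. On the support of $t$ we have $|x|\leq\tau/\delta$, so the gradient of $\chi(\delta z)$ is at most $C\delta/\tau\leq C\<x\>^{-1}$. Therefore
\begin{equation}\label{Vdelta}
0\leq V_\delta\leq C\varepsilon^2\<x\>^{4d-2}.
\end{equation}
This gives $V_\delta U_i\leq C\varepsilon^2\<z-y_i\>^{4d-n}$. As $n-4d>2$, we get $\G(V_\delta U_i)\leq C\varepsilon^2$. Thus $\G(VU_i)\leq C\min\{U_i,\varepsilon^2\}$, which proves \eqref{V1}.

Finally, as $\delta\to0$,
$$
\varepsilon^{-2}V_\delta(y_i+z)-c_*\chi(\delta y_i)^2\Big(\varphi'(|x|)^2+2m\frac{\varphi(|x|)^2}{|x|^2}\Big)\to0,
$$
uniformly in $y_i$ and locally uniformly in $z$. By \eqref{Vdelta}, the product of this difference with $U_{(0,\lambda_i)}^2$ is bounded by the integrable function $C\<z\>^{4d+2-2n}$. So the integral of the product is at most $\kappa$ in absolute value for small $\delta$. This proves \eqref{V2}.
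\end{proof}

\begin{lem}\label{error}
For $\bxi\in\mathcal{C}_l$, we have $\norm{W}{\G(W^q-\sum_iU_i^q)}\leq C\kappa$.
\end{lem}

\begin{proof}
Let $A=\kappa^{-1/2}$. Everywhere, $0\leq W^q-\sum U_i^q\leq W^q$. On $B(y_i,A)$, Lemma \ref{separation} gives
$$
W^q-U_i^q\leq C\varepsilon^2W^{q-1}\leq CA^{n-2}\varepsilon^2W^q\leq C\kappa W^q .
$$
Hence $W^q-\sum U_i^q\leq(C\kappa+\one_{\{\rho\geq A\}})W^{q-1}W$. Apply \eqref{w1} and \eqref{w2}.
\end{proof}

\subsection{Invertibility}

\begin{prop}\label{linear}
Let $\bxi\in\mathcal{C}_l$. For every $b\in X$ and every array $e$, there is a unique pair $(\phi,c)$, with $\phi\in X$, such that
\begin{equation}\label{lin}
\phi=b+\G(qW^{q-1}\phi+c\cdot\zeta),\qquad \int\phi\,\zeta_{i\mu}=e_{i\mu}\ \text{ for all }i,\mu .
\end{equation}
For every weight $w$,
\begin{equation}\label{linest}
\norm{w}{\phi}+|c|_w\leq C\big(\norm{w}{b}+|e|_w\big).
\end{equation}
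\end{prop}

\noindent\textbf{Remark.} We will use $w=W$ to solve \eqref{projected}, and $w=w_i$ to measure the effect of the $i$-th bubble on the others.

\medskip
We need the nondegeneracy of the bubble \cite[Lemma A1]{BE}: every solution $\Phi\in\mathcal{D}^{1,2}$ of $-\Delta\Phi=qU_\xi^{q-1}\Phi$ is a linear combination of $\partial_\lambda U_\xi$ and the $n$ partial derivatives of $U_\xi$ in $z$. If $\Phi$ is invariant, the derivatives in $x$ do not occur, since they are odd in $x$.

\begin{proof}
Under stereographic projection, $\phi\mapsto\G(W^{q-1}\phi)$ becomes multiplication by a bounded function followed by the Green operator of the conformal Laplacian of the round sphere. So it is compact on $X$. By the Fredholm alternative, it is enough to prove \eqref{linest}.

If \eqref{linest} fails, there is a sequence of solutions of \eqref{lin}, for which the estimates of Section 3 hold, with
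$$
\kappa\to0,\qquad R\to\infty,\qquad \norm{w}{\phi}+|c|_w=1,\qquad \norm{w}{b}+|e|_w\to0 .
$$
We omit the index of the sequence. Put $F:=qW^{q-1}\phi+c\cdot\zeta$. By \eqref{w3}, $|c\cdot\zeta|\leq C|c|_wW^{q-1}w$. In particular $|F|\leq CW^{q-1}w$.

\emph{Step 1.} Split $W^{q-1}\phi$ into its parts on $\{\rho\geq A\}$ and $\{\rho<A\}$. By \eqref{w1} and \eqref{w2},
$$
1\leq o(1)+CA^{-2}+C\sup_{\{\rho<A\}}\frac{|\phi|}w+C|c|_w .
$$
Fix $A$ with $CA^{-2}\leq\frac12$. By \eqref{w3}, there are a constant $c_0>0$ and, for each late member of the sequence, an index $j$ such that
\begin{equation}\label{nontrivial}
\sup_{B(y_j,A)}|\phi|+\max_\mu|c_{j\mu}|\geq c_0\,w(y_j).
\end{equation}

\emph{Step 2.} Translate so that $y_j=0$, and divide $\phi,b,c,e$ and $w$ by $w(y_j)$. On $B(0,R/2)$ we then have $w\leq C$, so $\phi-b$ and its Laplacian are bounded, and $b\to0$ uniformly. Along a subsequence, $\lambda_j\to\lambda$, $c_{j\mu}\to\bar c_\mu$, and $\phi$ converges locally uniformly to a bounded invariant function $\Phi$. Also $W\to U:=U_{(0,\lambda)}$ locally uniformly. Let $Z_\mu,\zeta_\mu$ be the functions associated with $U$.

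Fix $z$ and $A'>2|z|+2$. The complement of $B(0,A')$ is covered by $\{\rho\geq A'\}$ and the balls $B(y_{j'},A')$, $j'\neq j$. The first set contributes at most $C(A'^{-2}+\kappa)$ to $\G(|F|)(z)$, by \eqref{w1} and \eqref{w2}. The balls contribute at most $CA'^n\varepsilon^2$, by \eqref{w3} and \eqref{w4}. Passing to the limit along the sequence and then letting $A'\to\infty$, we find
$$
\Phi=\G\Big(qU^{q-1}\Phi+\sum_\mu\bar c_\mu\zeta_\mu\Big),\qquad \int\Phi\,\zeta_\mu=0\ \text{ for all }\mu .
$$

\emph{Step 3.} Recall that $\G(\<\cdot\>^{-s-2})$ is $O(\<z\>^{-s})$ for $0<s<n-2$, and is $O(\<z\>^{2-n})$ for $s>n-2$. Since $U^{q-1}\asymp\<z\>^{-4}$ and $\Phi$ is bounded, finitely many iterations give $\Phi=O(\<z\>^{2-n})$. Thus $\Delta\Phi\in L^{\frac{2n}{n+2}}$ and $\Phi\in\mathcal{D}^{1,2}$. Testing the equation with $Z_\nu$ and using \eqref{gram}, we get $\bar c=0$. By nondegeneracy, $\Phi$ is a linear combination of the $Z_\mu$. By \eqref{gram} again, $\Phi=0$. This contradicts \eqref{nontrivial}.
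\end{proof}

\section{The Nonlinear Problem}

\subsection{Reduction to Finite Dimensions}

\begin{prop}\label{reduction}
For each $\bxi\in\mathcal{C}_l$, problem \eqref{projected} has a solution $(u_{\bxi},c)$ with $u_{\bxi}\in X$ and
\begin{equation}\label{close}
|u_{\bxi}-W|\leq C\kappa W,\qquad |c_{i\mu}|\leq C\kappa .
\end{equation}
The map $\bxi\mapsto u_{\bxi}\in\mathcal{D}^{1,2}$ is $C^1$, and $u_{\bxi}$ does not depend on the order of $\xi_1,\dots,\xi_l$.
\end{prop}

\begin{proof}
Write $u=W+\phi$. Since $W=\G(\sum U_i^q)$, problem \eqref{projected} is \eqref{lin} with
\begin{align*}
b=b(\phi)&:=\G\Big(V(W+\phi)+W^q-\sum_iU_i^q+\mathcal{R}(\phi)\Big),\\
e_{i\mu}&:=-\int(W-U_i)\zeta_{i\mu},
\end{align*}
where $\mathcal{R}(\phi):=(W+\phi)^q-W^q-qW^{q-1}\phi$. By \eqref{w1} and Lemmas \ref{separation}, \ref{potential} and \ref{error}, we have $\norm{W}{b(0)}+|e|_W\leq C\kappa$. If $\norm{W}{\phi},\norm{W}{\phi'}\leq s\leq\frac12$, then $|\mathcal{R}(\phi)-\mathcal{R}(\phi')|\leq CsW^{q-1}|\phi-\phi'|$. So, by \eqref{w1} and \eqref{w2},
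$$
\norm{W}{b(\phi)-b(\phi')}\leq C(\kappa+s)\norm{W}{\phi-\phi'}.
$$
Fix a small $s$ independent of $\kappa$. By Proposition \ref{linear} and the contraction principle, there is a unique solution with $\norm{W}{\phi}\leq s$, and it satisfies \eqref{close}. Uniqueness gives the symmetry under permutations.

The system \eqref{projected} is $C^1$ in $(\bxi,u,c)$ on the open set where $\inf u/W>0$. At the solution, its derivative in $(u,c)$ differs from the operator in \eqref{lin} by the map $\psi\mapsto\G((V+qu^{q-1}-qW^{q-1})\psi)$, which has norm $O(\kappa)$ for $\norm{W}{\cdot}$. So the derivative is invertible. By the implicit function theorem and uniqueness, $(u_{\bxi},c)$ is $C^1$ in $\bxi$, with $u_{\bxi}$ viewed in $X$. Then $Vu_{\bxi}+u_{\bxi}^q+c\cdot\zeta$ is $C^1$ with values in $L^{\frac{2n}{n+2}}$, and $u_{\bxi}$ is $C^1$ with values in $\mathcal{D}^{1,2}$.
\end{proof}

Set $E(\bxi):=I(u_{\bxi})$. By \eqref{projected},
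\begin{equation}\label{Iprime}
I'(u_{\bxi})\psi=\int(c\cdot\zeta)\psi\qquad\text{for }\psi\in\mathcal{D}^{1,2}.
\end{equation}

\begin{coro}\label{critical}
If $\bxi$ is an interior point of $\mathcal{C}_l$ and a critical point of $E$, then $u_{\bxi}$ is a smooth positive solution of \eqref{eq}.
\end{coro}

\begin{proof}
Differentiating the constraints in \eqref{projected} and using \eqref{Iprime}, we get
$$
0=\frac{\partial E}{\partial\xi_{i\nu}}=\sum_\mu c_{i\mu}\Big(\int\zeta_{i\mu}Z_{i\nu}-\int(u_{\bxi}-U_i)\frac{\partial\zeta_{i\mu}}{\partial\xi_{i\nu}}\Big).
$$
The last integral is $O(\kappa)$ by \eqref{close} and Lemma \ref{separation}. Hence $c=0$ by \eqref{gram}. Positivity follows from \eqref{close}, and smoothness from elliptic regularity.
\end{proof}

\subsection{The Energy of an Additional Bubble}

Let $I_0:=\frac12\int|\nabla U_\xi|^2-\frac1{q+1}\int U_\xi^{q+1}$, which is independent of $\xi$.

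\begin{prop}\label{insertion}
Let $l\geq2$, $\bxi=(\bxi',\xi_l)\in\mathcal{C}_l$ and $S:=\sum_{j<l}|y_j-y_l|^{2-n}$. Then
$$
E(\bxi)-E(\bxi')=I_0-\frac{c_*}2\varepsilon^2\chi(\delta y_l)^2\Psi(\lambda_l)-\mathcal{I}+O(\kappa\varepsilon^2),\qquad\text{where }\ \mathcal{I}\asymp S .
$$
\end{prop}

In this subsection we write
$$
v:=u_{\bxi},\qquad u:=u_{\bxi'},\qquad U:=U_l,\qquad \psi:=v-u-U .
$$
The function $W$ is the sum of all $l$ bubbles. We denote the arrays belonging to $v$ and $u$ by $c$ and $c'$, with $c'_{l\mu}:=0$. We compare first $v$ with $u+U$, and then $u+U$ with $u$.

\begin{lem}\label{step1}
We have $|\psi|\leq Cw_l$ and $I(v)=I(u+U)+O(\kappa\varepsilon^2)$.
\end{lem}

\begin{proof}
By \eqref{close}, both $v$ and $u+U$ lie between $(1-C\kappa)W$ and $(1+C\kappa)W$. So $v^q-(u+U)^q=(qW^{q-1}+V_1)\psi$, where $|V_1|\leq C\kappa W^{q-1}$. Put $\mathcal{E}:=(u+U)^q-u^q-U^q$. We have $u\leq C\varepsilon^2$ on $B(y_l,R/2)$ and $U\leq Cw_l$ outside this ball. Hence
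\begin{equation}\label{Ebound}
0\leq\mathcal{E}\leq q(u+U)^{q-1}\min\{u,U\}\leq CW^{q-1}w_l .
\end{equation}
Subtracting the equations for $u$ and $U$ from the equation for $v$ gives
\begin{equation}\label{psieq}
\psi=\G\big((V+V_1)\psi+VU+\mathcal{E}\big)+\G\big(qW^{q-1}\psi+(c-c')\cdot\zeta\big).
\end{equation}
By the constraints, $\int\psi\zeta_{j\mu}=-\int U\zeta_{j\mu}$ for $j<l$, and $\int\psi\zeta_{l\mu}=-\int u\zeta_{l\mu}$. In both cases
\begin{equation}\label{psicon}
\Big|\int\psi\,\zeta_{j\mu}\Big|\leq Cw_l(y_j).
\end{equation}
By \eqref{w1}, \eqref{w2}, \eqref{V1} and \eqref{Ebound}, the first term on the right of \eqref{psieq} has $\norm{w_l}{\cdot}$-norm at most $C\kappa\norm{w_l}{\psi}+C$. Proposition \ref{linear} with $w=w_l$ yields $\norm{w_l}{\psi}\leq C\kappa\norm{w_l}{\psi}+C$. This norm is finite because $\psi\in X$. Thus $|\psi|\leq Cw_l\leq C\varepsilon^2$.

By Taylor's formula,
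$$
I(u+U)=I(v)-I'(v)\psi+\frac12\int\big(|\nabla\psi|^2-V\psi^2\big)+O\Big(\int W^{q-1}\psi^2\Big).
$$
We evaluate the linear term by \eqref{Iprime} and the quadratic term by \eqref{psieq}. Using \eqref{close}, \eqref{Ebound} and \eqref{psicon}, we obtain
$$
|I(u+U)-I(v)|\leq C\varepsilon^2\int\big(W^{q-1}w_l+VU\big)+C\kappa\sum_jw_l(y_j).
$$
This is $O(\kappa\varepsilon^2)$ by \eqref{w5}, \eqref{V1} and Lemma \ref{separation}.
\end{proof}

\begin{lem}\label{step2}
We have $I(u+U)=I(u)+I(U)-\mathcal{I}+O(\kappa\varepsilon^2)$, where $\mathcal{I}\asymp S$.
\end{lem}

\begin{proof}
For $a,b>0$, let
\begin{align*}
P(a,b)&:=\frac{(a+b)^{q+1}-a^{q+1}-b^{q+1}}{q+1}-a^qb\\
&\phantom{:}=q\int_0^b(b-s)\big((a+s)^{q-1}-s^{q-1}\big)ds,
\end{align*}
and put $\mathcal{I}:=\int P(u,U)$. Then $I(u+U)=I(u)+I(U)+I'(u)U-\mathcal{I}$. By \eqref{Iprime}, \eqref{close} and \eqref{sum}, $|I'(u)U|\leq C\kappa S\leq C\kappa\varepsilon^2$.

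Since $1<q<2$, the difference $(a+s)^{q-1}-s^{q-1}$ lies between $(q-1)a(a+b)^{q-2}$ and $(q-1)as^{q-2}$ for $0<s<b$. Therefore
$$
\tfrac12q(q-1)\,ab^2(a+b)^{q-2}\leq P(a,b)\leq ab^q .
$$
As $u\leq C\sum_{j<l}|z-y_j|^{2-n}$ and $\G(U^q)=U$, the upper bound gives $\mathcal{I}\leq C\sum_{j<l}U(y_j)\leq CS$. On $B(y_l,1)$ we have $U\asymp1$ and $u\asymp S\leq1$. So the lower bound gives $\mathcal{I}\geq C^{-1}S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{insertion}]
Combine Lemmas \ref{step1} and \ref{step2} with $I(U)=I_0-\frac12\int VU^2$ and \eqref{V2}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{lem}\label{interior}
The set $\mathcal{C}_N$ is nonempty, and every maximum point of $E$ on $\mathcal{C}_N$ is an interior point.
\end{lem}

\begin{proof}
The $k$-volume of $\delta^{-1}\Sigma_\tau$ is at least $C^{-1}\tau\delta^{-k}=C^{-1}N_0R^k$. The total $k$-volume of $N$ balls of radius $\kappa^{-1/2}R$ is at most $C\kappa^{k/2}N_0R^k$. So, for small $\kappa$, given at most $N$ points of $\r^k$, there is $y_*\in\delta^{-1}\Sigma_\tau$ at distance at least $\kappa^{-1/2}R$ from all of them. By induction, $\mathcal{C}_N\neq\emptyset$.

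Let $\bxi$ be a maximum point, fix $i$, and put $S_i:=\sum_{j\neq i}|y_j-y_i|^{2-n}$. Choose $y_*$ for the points $y_j$, $j\neq i$, and replace $\xi_i$ by $(y_*,\lambda_*)$. The new configuration belongs to $\mathcal{C}_N$. We have $\chi(\delta y_*)=1$, and $\sum_{j\neq i}|y_j-y_*|^{2-n}\leq C\kappa\varepsilon^2$ by \eqref{sum}, since $m\geq4$. Apply Proposition \ref{insertion} to both configurations, with the same $\bxi'=(\xi_j)_{j\neq i}$. Maximality gives
$$
\frac{c_*}2\chi(\delta y_i)^2\Psi(\lambda_i)+C^{-1}\varepsilon^{-2}S_i\leq\frac{c_*}2\Psi(\lambda_*)+C\kappa .
$$
Recall that $\chi(\delta y_i)\geq1$ and $\Psi(\lambda_i)\geq\Psi(\lambda_*)>0$. For small $\kappa$, this inequality excludes each of the following:
\begin{itemize}
\item $\lambda_i\in\partial\Lambda$, by \eqref{well};
\item $\delta y_i\in\partial\Sigma_{2\tau}$, since then $\chi(\delta y_i)=2$;
\item $|y_i-y_j|=R$ for some $j$, since then $S_i\geq\varepsilon^2$.
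\end{itemize}
As $i$ was arbitrary, $\bxi$ is an interior point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Fix $\kappa$ so small that all the preceding statements hold and $C\kappa\leq\frac12$ in \eqref{close}. The continuous function $E$ attains its maximum on $\mathcal{C}_N$. By Lemma \ref{interior} and Corollary \ref{critical}, the corresponding function $u$ solves \eqref{eq}, and $\frac12W\leq u\leq2W$. Integrating over the disjoint balls $B(y_i,1)$ gives $\int u^{q+1}\geq C^{-1}N$. Since $W\leq C$,
$$
\int u^{q+1}\leq C\sum_i\int W^{q-1}U_i\leq CN\norm{\K}{W^{q-1}}\leq CN .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(m,d)=(22,5)$ for $25\leq n\leq31$, $(m,d)=(16,4)$ for $32\leq n\leq46$, and $(m,d)=(12,4)$ for $n\geq47$. These choices are admissible by Lemma \ref{admissible}. In the first two cases, the last quantity in \eqref{gamma} is $\gamma_n$, and $\gamma_n<1$. In the third case it exceeds $1$, because
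$$
2(n-12)(n-18)-(n-2)^2=n^2-56n+428>0\qquad\text{for }n\geq47 .
$$
So \eqref{gamma} holds. Let $\kappa$ be given by Theorem \ref{local}. From now on, constants may depend on $\kappa$, but not on $j$.

For $j\geq1$, take $r_0=1+2^{-j}$ and $\tau=2^{-j}/10$. The corresponding sets $\mathcal{T}_j$ are disjoint subsets of $B(0,3)$. Given $s\geq1$ and $\eta>0$, choose $\delta_j<1/j$ below the corresponding threshold $\delta_0$, and so small that the number of bubbles $N_j$ is at least $2$ and the perturbation $f_j:=f_{\delta_j}\in C_c^\infty(\mathcal{T}_j)$ satisfies
$$
\norm{C^{s+j}}{f_j}\leq2^{-j}\eta,\qquad \norm{\K}{K_{f_j}}\leq2^{-j}\kappa .
$$
Then $f:=\sum_jf_j$ is smooth, invariant and compactly supported, and $\norm{C^s}{f}\leq\eta$. Since the supports are disjoint, \eqref{Kf} gives $K_f=\sum_jK_{f_j}$. For each $j$, the function $K'=K_f-K_{f_j}$ satisfies \eqref{Kprime} on $\mathcal{T}_j$. Let $u_j$ be the solution provided by Theorem \ref{local}. By Lemma \ref{berger}, $\hat v_j(z):=\delta_j^{-\frac{n-2}2}u_j(z/\delta_j)$ solves $-L_{g_f}\hat v_j=\hat v_j^q$ in $\r^n$.

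In stereographic coordinates, define
$$
\tilde g:=\frac4{(1+|z|^2)^2}\,g_f,\qquad \tilde v_j:=\Big(\frac{1+|z|^2}2\Big)^{\frac{n-2}2}\hat v_j .
$$
The metric $\tilde g$ is smooth on $\s^n$ and round near the pole. It is as close to the round metric as we wish, since $s$ and $\eta$ are arbitrary. By conformal covariance, $\tilde v_j$ solves \eqref{yamabe} away from the pole. If $y_1,\dots,y_{N_j}$ are the centers of $u_j$, then $|\delta_jy_i|\leq3$ and
$$
\tilde v_j(z)\asymp\sum_{i=1}^{N_j}\Big(\frac{\delta_j(1+|z|^2)}{\delta_j^2+|z-\delta_jy_i|^2}\Big)^{\frac{n-2}2}.
$$
Each term is at least $C^{-1}\delta_j^{\frac{n-2}2}$ everywhere, and at most $C\delta_j^{\frac{n-2}2}$ for $|z|\geq4$. Thus $\tilde v_j$ is bounded near the pole and extends to an element of $\mathcal{M}_{\tilde g}$. Moreover, $\min\tilde v_j\geq C^{-1}N_j\delta_j^{\frac{n-2}2}$, and $\tilde v_j\leq CN_j\delta_j^{\frac{n-2}2}\leq C$ for $|z|\geq4$. Since $\sup u_j\asymp1$, we get $M_j\asymp\delta_j^{-\frac{n-2}2}\to\infty$. Finally, because $\det g_f=1$,
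$$
\Vol(\tilde v_j)=\int u_j^{q+1}\asymp N_j\asymp\delta_j^{-\gamma\frac{n-2}2}\asymp M_j^\gamma .
$$
This proves \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
For $q+1-\gamma<p\leq q+1$, \eqref{growth} gives
$$
\int_{\s^n}\tilde v_j^p\,dV_{\tilde g}\geq M_j^{p-q-1}\Vol(\tilde v_j)\geq C^{-1}M_j^{p-q-1+\gamma}\to\infty .
$$
So $p^*(n)\leq\frac{2n}{n-2}-\gamma$ for every $\gamma$ allowed in Theorem \ref{main}. Together with \eqref{apriori}, this proves the statements about $p^*(n)$.

Now let $\gamma=1$. For every $A>0$, \eqref{growth} and \eqref{apriori} give
$$
C^{-1}M_j\leq\Vol(\tilde v_j)\leq CA+M_j\int_{\{\tilde v_j>A\}}\tilde v_j^q\,dV_{\tilde g}.
$$
Hence $\liminf_j\int\tilde v_j^qH(\tilde v_j)\,dV_{\tilde g}\geq C^{-1}\inf_{s>A}H(s)$. Let $A\to\infty$.
\end{proof}

\appendix

\section{Scalar Curvature of the Background Metric}

\begin{proof}[Proof of Lemma \ref{berger}]
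Let $r=|x|>0$. The matrix $h_f$ vanishes on $x$ and on $\r^k$. It has the eigenvalue $(m-2)t$ on $Jx$, and the eigenvalue $-t$ on the remaining $m-2$ directions. So $\trace h_f=0$ and $\det g_f=1$. If $u$ is invariant, then $h_f\nabla u=0$. Therefore $\Delta_{g_f}u=\operatorname{div}(g_f^{-1}\nabla u)=\Delta u$.

It remains to compute $K_f=-c(n)R_{g_f}$. Write the round metric of $\s^{m-1}$ as $\vartheta^2+\sigma_H$, where $\vartheta$ is dual to the unit Hopf field and $\sigma_H$ is the pullback of the Fubini--Study metric. Then
$$
g_f=|dy|^2+dr^2+r^2\sigma_t,\qquad \sigma_t:=e^{-t}\big(e^{(m-1)t}\vartheta^2+\sigma_H\big).
$$
By the formula for the canonical variation of a Riemannian submersion \cite[9.70]{Besse}, the Berger metric $s\vartheta^2+\sigma_H$ has scalar curvature $m(m-2)-(m-2)s$. Hence $R_{\sigma_t}=(m-2)(me^t-e^{mt})$.

Let $s_0=r$ and $s_\nu=y_\nu$ for $1\leq\nu\leq k$. The shape operator of a fiber $(\s^{m-1},r^2\sigma_t)$ in the direction $\partial_\nu=\partial/\partial s_\nu$ is
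$$
A_\nu=\frac{\partial_\nu r}{r}\,I_{m-1}+\frac{\partial_\nu t}2\operatorname{diag}(m-2,-1,\dots,-1).
$$
Applying the traced Gauss and Riccati equations successively in each variable $s_\nu$, we get
\begin{align*}
R_{g_f}&=\frac{R_{\sigma_t}}{r^2}-\sum_\nu\big(2\,\partial_\nu\trace A_\nu+(\trace A_\nu)^2+|A_\nu|^2\big)\\
&=\frac{R_{\sigma_t}-(m-1)(m-2)}{r^2}-\frac{(m-1)(m-2)}4|\nabla t|^2 .
\end{align*}
This is \eqref{Kf} with
$$
\omega(t):=\frac{2\,(e^{mt}-me^t+m-1)}{m(m-1)\,t^2}.
$$
This function is smooth with $\omega(0)=1$, and it is positive by Bernoulli's inequality. Since $t^2/|x|^2=|x|^2f^2$, all the identities extend to $x=0$ by continuity.
\end{proof}

\section{Admissible Polynomials}

\begin{proof}[Proof of Lemma \ref{admissible}]
We have
$$
\varphi'(r)^2+2m\frac{\varphi(r)^2}{r^2}=4\sum_{l=2}^{2d}b_lr^{2l-2},\qquad b_l:=\sum_{i+j=l}\Big(ij+\frac m2\Big)a_ia_j .
$$
Writing $(1+|z|^2)^{2-n}=\Gamma(n-2)^{-1}\int_0^\infty s^{n-3}e^{-s(1+|z|^2)}ds$, we find
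$$
\int\frac{|x|^{2l-2}}{(1+|z|^2)^{n-2}}\,dz=\frac{\pi^{n/2}\,\Gamma(l-1+\frac m2)\,\Gamma(\frac{n-2}2-l)}{\Gamma(n-2)\,\Gamma(\frac m2)} .
$$
Hence $\Psi$ is a positive multiple of
\begin{equation}\label{Psiformula}
\Psi_n(\lambda):=\sum_{l=2}^{2d}b_l\,\Gamma\Big(l-1+\frac m2\Big)\Gamma\Big(\frac{n-2}2-l\Big)\lambda^{2l},
\end{equation}
whose leading coefficient is positive. For fixed $m$ and $\varphi$, the beta integral gives
$$
\Psi_n(\lambda)=\frac1{\sqrt\pi}\int_0^1\Psi_{n+1}\big(\lambda s^{-1/2}\big)\,s^{\frac{n-4}2}(1-s)^{-1/2}ds .
$$
So if $\Psi_{n+1}$ is nondecreasing, then so is $\Psi_n$. Thus admissibility of $(n,m,d)$ implies that of $(n+1,m,d)$, and only three triples need to be checked.

By \eqref{Psiformula}, $\Psi'(1)$ is a positive multiple of
$$
Q:=\sum_{l=2}^{2d}l\,b_l\,p_l,\qquad p_2:=1,\qquad p_{l+1}:=\frac{m+2l-2}{n-4-2l}\,p_l .
$$
In each case we list $a=(a_1,\dots,a_d)$, $b=(b_2,\dots,b_{2d})$ and $p=(p_2,\dots,p_{2d})$.

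For $(n,m,d)=(25,22,5)$:
\begin{align*}
a&=(5000,\,-4200,\,1000,\,-70,\,1),\\
b&=(300000000,\,-546000000,\,404600000,\,-153300000,\\
&\qquad 31332000,\,-3396400,\,184300,\,-4340,\,36),\\
p&=\big(1,\tfrac{24}{17},\tfrac{208}{85},\tfrac{448}{85},\tfrac{2688}{187},\tfrac{28672}{561},\tfrac{8192}{33},\tfrac{98304}{55},\tfrac{1245184}{55}\big),\qquad Q=-\frac{309593600}{561}.
\end{align*}

For $(n,m,d)=(32,16,4)$:
\begin{align*}
a&=(20,\,-32,\,15,\,-2),\\
b&=(3600,\,-12800,\,18888,\,-14400,\,5873,\,-1200,\,96),\\
p&=\big(1,\tfrac34,\tfrac{15}{22},\tfrac34,1,\tfrac{13}8,\tfrac{13}4\big),\qquad Q=-\frac{36}{11}.
\end{align*}

For $(n,m,d)=(47,12,4)$:
\begin{align*}
a&=(15,\,-54,\,60,\,-20),\\
b&=(1575,\,-12960,\,45360,\,-83760,\,84240,\,-43200,\,8800),\\
p&=\big(1,\tfrac{14}{39},\tfrac{224}{1443},\tfrac{192}{2405},\tfrac{256}{5291},\tfrac{512}{14911},\tfrac{12288}{432419}\big),\qquad Q=-\frac{17565810}{4756609}.
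\end{align*}
In all three cases $4d<n-2$ and $Q<0$.
\end{proof}

\end{document}
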